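\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Slack and Improved Ratios for the Incremental\\ Prize-Collecting Steiner-Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the incremental prize-collecting Steiner-tree problem, a rooted tree is built edge by edge.
A solution is $(\alpha,\mu)$-competitive if, for every $B$, it collects with budget $B+\alpha$ at least a $1/\mu$ fraction of the optimum prize for budget $B$.
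Disser, Griesbach, Klimm, and Lutz gave a $(3\chi,8)$-competitive algorithm, where $\chi$ is the eccentricity of the root, and its factor tends to $4$ as the slack grows.
They asked whether slack $O(\chi)$ and a constant factor can be achieved in polynomial time.
We answer this question with a polynomial-time $(\chi,7/3)$-competitive algorithm, and we prove that no smaller slack admits any finite factor.
Without a bound on the running time, we obtain an $\bigl(\ell\chi,\frac{\ell}{\ell-1}\rho\bigr)$-competitive algorithm for every $\ell>1$, where $\rho=1+\sqrt2/4<1.354$.
The same method lowers the best known ratio for incremental submodular maximization from $1.373$ to $\rho$.
Finally, we raise the lower bound on the factor for large slack from $17/16$ to $15/13$.
\end{abstract}

\section{Introduction}

A network that takes years to build should be useful long before it is finished.
The incremental prize-collecting Steiner-tree problem of Disser et al.~\cite{DGKL24} asks how much is lost when a single construction plan has to serve all budgets.
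An instance consists of a connected undirected graph $G=(V,E)$ with edge costs $c\colon E\to\R_{>0}$, vertex prizes $p\colon V\to\R_{\geq0}$, and a root $r\in V$.
We write $\T$ for the set of \emph{rooted trees}, i.e., subtrees of $G$ that contain $r$, and $c(T)$ and $p(T)$ for the total cost and prize of $T\in\T$.
For a budget $B\geq0$, let $\OPT(B)$ be a rooted tree of largest prize among those of cost at most $B$.

An \emph{incremental solution} is a sequence of edges such that each prefix forms a rooted tree and the last of these trees contains $V^*\coloneqq\{v\in V:p(v)>0\}$.
Let $\ALG(B)$ be the tree formed by the longest prefix of cost at most $B$.
The solution is \emph{$(\alpha,\mu)$-competitive} if
\[
  \mu\,p(\ALG(B+\alpha))\geq p(\OPT(B))\qquad\text{for all }B\geq0,
\]
and an algorithm is $(\alpha,\mu)$-competitive if all its solutions are.
We call $\alpha$ the \emph{slack} and $\mu$ the \emph{factor}.
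The slack is measured against the eccentricity $\chi\coloneqq\max_{v\in V}\dist(r,v)$ of the root, or against the largest cost $\gamma$ of a simple path starting in $r$.
Note that $\chi\leq\gamma$ and that $\gamma/\chi$ can be arbitrarily large.
Without loss of generality, $p(r)=0$ and $V^*\neq\emptyset$.

Disser et al.~\cite{DGKL24} showed that trees admit $(\chi,1)$-competitive solutions.
For general graphs, their capacity-scaling algorithm is $\bigl((4\ell-1)\chi,\frac{2^{\ell+2}}{2^\ell-1}\bigr)$-competitive for every $\ell\in\N$, and their density-greedy algorithm is $(\gamma,2)$-competitive.
Both algorithms solve $\mathsf{NP}$-hard subproblems.
In polynomial time they obtained the guarantee $(\gamma,3)$, and they left open whether slack $O(\chi)$ and a constant factor are attainable efficiently.

\subsection{Our Results}

Our main result settles this question.
It improves on capacity scaling in both the slack and the factor, for every $\ell$, and it does the same for the guarantee $(\gamma,3)$.

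\begin{restatable}{theorem}{thmpoly}\label{thm:poly}
The ascending-rate algorithm runs in polynomial time and is $(\chi,7/3)$-competitive on general graphs.
\end{restatable}

The algorithm gradually raises the cost it is willing to pay per unit of prize.
It only buys extensions that pay for themselves at the current rate and whose debt never exceeds $\chi$ during construction.

The slack in Theorem~\ref{thm:poly} is optimal.
Finite factors were previously ruled out only for $\alpha<\chi/2$, and the lower bound for $\chi/2\leq\alpha<\chi$ was $\chi/\alpha$~\cite{DGKL24}.

\begin{restatable}{theorem}{thmslack}\label{thm:slack}
For all $0\leq\alpha<\chi$ and $\mu\geq1$, there is a star with root eccentricity $\chi$ that has no $(\alpha,\mu)$-competitive solution.
\end{restatable}

We then ask which factors are possible with more slack and, as for capacity scaling, no bound on the running time.
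Throughout, let
\[
  \rho\coloneqq1+\sqrt2/4<1.354.
\]

\begin{restatable}{theorem}{thmscaling}\label{thm:scaling}
For every real $\ell>1$, there is an $\bigl(\ell\chi,\frac{\ell}{\ell-1}\rho\bigr)$-competitive algorithm.
There is also a $(\gamma,\rho)$-competitive algorithm.
\end{restatable}

Compared with~\cite{DGKL24}, the factor drops from $8$ to $2.04$ for slack $3\chi$, from $16/3$ to $1.58$ for slack $7\chi$, and from $4$ to $\rho$ in the limit.
For slack $\gamma$ it drops from $2$ to $\rho$.
The central lemma of the proof does not refer to graphs.
It therefore also improves the ratio $1.373$ that Bienkowski et al.~\cite{BBBCDL26} recently obtained for incremental submodular maximization.

\begin{restatable}{corollary}{corsubmodular}\label{cor:submodular}
Let $f\colon2^U\to\R_{\geq0}$ be monotone and submodular on a finite set $U$.
There is an ordering of $U$ such that, for every $k\leq|U|$, the first $k$ elements have value at least $\frac1\rho\max_{|S|=k}f(S)$.
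\end{restatable}

Our last result strengthens the lower bound of $17/16$ from~\cite{DGKL24}.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
If an algorithm is $(\alpha,\mu)$-competitive, where $\alpha$ is any function of $\chi$ and $\gamma$, then $\mu\geq15/13$.
\end{restatable}

The best factor for large slack thus lies between $1.153$ and $1.354$.
We do not determine it, and we do not claim that the factor $7/3$ is optimal for slack $\chi$.

\subsection{Related Work}

Bernstein et al.~\cite{BDGH22} introduced a general framework for incremental maximization and analyzed an algorithm that concatenates optimum solutions of geometrically growing sizes; see also Disser et al.~\cite{DKSW23} and Disser and Weckbecker~\cite{DW25}.
Capacity scaling~\cite{DGKL24} follows this scheme.
For monotone submodular objectives, the greedy algorithm has ratio $e/(e-1)$ (Nemhauser et al.~\cite{NWF78}).
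Bienkowski et al.~\cite{BBBCDL26} were the first to beat this ratio, and they proved a lower bound of $5/4$.
Their algorithm completes one adaptively chosen optimum solution per phase, and their analysis interpolates linearly between the ends of the phases.
We use both ideas in Section~\ref{sec:scaling}.
Our contribution there is the rule for choosing the next solution, together with its analysis.
Their rule maximizes the density of the next phase, and they report that $1.373$ is tight for it.

Alpern and Lidbetter~\cite{AL13} studied connected edge orderings under the name expanding search and introduced the density-greedy rule for trees.
Hermans et al.~\cite{HLM22} gave a $2$-approximation for the densest rooted tree in a graph, on which the guarantee $(\gamma,3)$ of~\cite{DGKL24} rests.
Lin et al.~\cite{LNRW10} considered the incremental $k$-MST problem, where the cost is approximated instead of the prize.

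In their work on minimum latency, Chaudhuri et al.~\cite{CGRT03} showed that one can efficiently find a tree whose prize-collecting cost is no larger than that of the best rooted path.
Post and Swamy~\cite{PS15} extended this to collections of paths.
Dezfuli et al.~\cite{DFPS22} gave a combinatorial algorithm for the extension, modeled on the arborescence algorithm of Edmonds~\cite{Edm67}.
The reductions in the proof of Lemma~\ref{lem:network} are theirs.
We add an ordering of the vertices and a bound on the debt of each prefix that survives these reductions.
Charging each vertex the rate at which it is bought is the dual-fitting technique known from set cover (Chv\'atal~\cite{Chv79}).
Lemma~\ref{lem:shallow} is a simple variant of the shallow-light tree construction; see Khuller et al.~\cite{KRY95}.

\section{Additive Slack on Trees}\label{sec:trees}

In this section, we prove two facts about trees.
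The \emph{depth} of a rooted tree $T$ is the largest cost of a path in $T$ that starts in $r$.
The first fact is that a tree can be built at its average density if the slack is at least its depth.
This also follows from the analysis of the density-greedy algorithm in~\cite{DGKL24}, but we include a direct proof.

\begin{lemma}\label{lem:dfs}
Let $T$ be a rooted tree of positive cost and depth at most $D$, with vertex weights $w\geq0$.
The edges of $T$ can be ordered so that every prefix is a rooted tree and, for all $\sigma\in[0,1]$, the longest prefix of cost at most $\sigma c(T)+D$ has weight at least $\sigma w(T)$.
\end{lemma}

\begin{proof}
We run a depth-first search from $r$ and call an edge \emph{finished} once the search has backtracked along it.
The \emph{balance} is the weight of the visited vertices minus $w(T)/c(T)$ times the cost of the finished edges.
Descending along an edge, exploring the branch below it, and backtracking changes the balance by an amount that depends only on the edge.
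At each vertex, we first explore the edges for which this amount is non-negative.

We claim that the balance is non-negative whenever the search is at a vertex $v$.
The successive balances at $v$ first rise and then fall, so it suffices to check the first and the last.
For $v=r$, these are $w(r)$ and $0$.
If $v$ has parent $u$, the first balance at $v$ is at least the preceding balance at $u$, and the last balance at $v$ is at least the subsequent balance at $u$.
The claim follows by induction from the root.

Order the edges by their first traversal, and let $F$ be the longest prefix of cost at most $\sigma c(T)+D$.
If $F=T$, we are done.
Otherwise, consider the moment just before the next edge $e$ is traversed.
The unfinished edges of $F$ together with $e$ form a path from $r$.
Hence, the finished edges have cost at least $c(F)+c(e)-D>\sigma c(T)$, and the claim gives $w(F)\geq\sigma w(T)$.
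\end{proof}

The second fact is that slack $\chi$ cannot be avoided.

\thmslack*

\begin{proof}
By scaling, assume $\chi=1$, and fix an integer $n>1/(1-\alpha)$.
The star has center $r$ and leaves $u_1,\dots,u_n$, where $u_i$ has prize $(\mu+1)^i$ and its edge has cost $i/n$.
Given an incremental solution, let $i$ be the largest index of a leaf connected before $u_n$, with $i=0$ if there is none.
Set $B\coloneqq(i+1)/n$.
The solution needs a budget of at least $i/n+1>B+\alpha$ to reach $u_n$.
Therefore,
\[
  \mu\,p(\ALG(B+\alpha))\leq\mu\sum_{j=1}^i(\mu+1)^j<(\mu+1)^{i+1}\leq p(\OPT(B)).\qedhere
\]
\end{proof}

\section{Incremental Solutions on General Graphs}

Both algorithms in this section produce a \emph{list} $v_1,v_2,\dots$ of distinct non-root vertices that includes $V^*$.
The \emph{connection cost} of $v_j$ is $\delta_j\coloneqq\dist(\{r,v_1,\dots,v_{j-1}\},v_j)$.
We turn a list into an incremental solution by appending, for $j=1,2,\dots$, a shortest path from the current tree to $v_j$.
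This path may be empty, closes no cycle, and costs at most $\delta_j$.
Thus,
\begin{equation}\label{eq:list}
  \ALG(\delta_1+\dots+\delta_j)\text{ contains }v_1,\dots,v_j.
\end{equation}

\subsection{An Ascending-Rate Algorithm}\label{sec:poly}

Let $S$ consist of $r$ and the vertices listed so far, and let $q>0$ be a \emph{rate}, measured in cost per unit of prize.
A \emph{$q$-block} for $S$ is a non-empty sequence $v_1,\dots,v_k$ of distinct vertices outside $S$ whose connection costs $\delta_j=\dist(S\cup\{v_1,\dots,v_{j-1}\},v_j)$ satisfy
\begin{equation}\label{eq:block}
  \sum_{i\leq k}\delta_i\leq q\sum_{i\leq k}p(v_i)
  \qquad\text{and}\qquad
  \sum_{i\leq j}\delta_i\leq\chi+q\sum_{i<j}p(v_i)\quad\text{for all }j\leq k.
\end{equation}
In words, a block borrows at most $\chi$ and repays it by its end.
Our first goal is to find a block whenever some walk starting in $S$ is profitable at rate $q$.

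For the induction, we need a directed setting.
A \emph{network} consists of a root $r$, a finite set $N$ of further nodes, weights $w\colon N\to\R_{\geq0}$, and an arc of cost $d(u,v)\geq0$ for all distinct $u\in N\cup\{r\}$ and $v\in N$.
The weight of a walk is the total weight of the distinct nodes of $N$ on it, while its cost counts arcs with multiplicity.
The network is \emph{unprofitable} if no walk starting in $r$ has larger weight than cost.
A \emph{plan} is a non-empty sequence $v_1,\dots,v_k$ of distinct nodes of $N$, together with a parent $u_j\in\{r,v_1,\dots,v_{j-1}\}$ for each $v_j$.
The \emph{debt} at $v_j$ is
\[
  \sum_{i\leq j}d(u_i,v_i)-\sum_{i<j}w(v_i).
\]
The plan is \emph{affordable} if $\sum_{i\leq k}d(u_i,v_i)\leq\sum_{i\leq k}w(v_i)$ and the debt at every $v_j$ is at most $d(r,v_j)$.

\begin{lemma}\label{lem:network}
Given a network with rational data, one can in polynomial time either find an affordable plan or correctly report that the network is unprofitable.
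\end{lemma}

\begin{proof}
We recurse on $|N|$, using the reductions of Dezfuli et al.~\cite{DFPS22}.
If $N=\emptyset$, the network is unprofitable.
Otherwise, for each $v\in N$, subtract $\lambda_v\coloneqq\min\{w(v),\min_u d(u,v)\}$ from $w(v)$ and from the costs of all arcs entering $v$.
In any plan, the total cost and the total weight drop by the same amount, and the debt at $v$ and $d(r,v)$ both drop by $\lambda_v$.
So the affordable plans do not change.
The cost of a walk from $r$ drops by at least as much as its weight, so the old network is unprofitable if the new one is.
We may therefore assume that each node of $N$ has weight zero or an entering arc of cost zero.
We distinguish three cases.

First, suppose that $d(r,v)=0$ for some $v\in N$.
Then $v$ alone is an affordable plan.

Second, suppose that $w(v)=0$ for some $v\in N$.
We delete $v$ and recurse with the costs
\[
  d'(a,b)\coloneqq\min\{d(a,b),\,d(a,v)+d(v,b)\}.
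\]
Removing all visits to $v$ from a walk, and merging consecutive repetitions of a node, gives a walk in the smaller network of the same weight and no larger cost.
Hence, if the smaller network is unprofitable, so is ours.
Now suppose that the recursion returns an affordable plan, and call an arc a \emph{shortcut} if its $d'$-cost is less than its $d$-cost.
If no parent arc is a shortcut, the plan is affordable for $d$, because $d'(r,\cdot)\leq d(r,\cdot)$.
Otherwise, let $b$ be the first node whose parent arc $(a,b)$ is a shortcut.
Insert $v$ with parent $a$ directly before $b$, and make $v$ the parent of every node whose parent arc was a shortcut.
Neither the total cost nor the debt at any old node increases.
The debt at $v$ is the old debt at $b$ minus $d(v,b)$, which is at most
\[
  d'(r,b)-d(v,b)\leq d(r,v).
\]
So the new plan is affordable.

In the remaining case, each node of $N$ is entered by an arc of cost zero from another node of $N$.
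These arcs contain a directed cycle, say with node set $Z$.
We contract $Z$ into a node $z$ of weight $w(Z)$, keep the cheapest of any parallel arcs, and recurse.
Every walk maps to a walk of no larger cost and no smaller weight, so our network is again unprofitable if the smaller one is.
An affordable plan that avoids $z$ is affordable in our network.
If the returned plan contains $z$, replace $z$ by the nodes of $Z$ in cyclic order, starting at the head of the parent arc of $z$ and using the arcs of the cycle as the further parent arcs.
Each child of $z$ keeps its parent arc, whose tail is now a node of $Z$.
The totals and the debts outside $Z$ do not change.
The debt at each node of $Z$ is at most the old debt at $z$, and hence at most $\min_{v\in Z}d(r,v)$.
So the new plan is affordable.

Each call makes at most one recursive call, on fewer nodes.
If the input is scaled to integers, all costs and weights remain non-negative integers bounded by the sum of the input numbers.
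The running time is thus polynomial.
\end{proof}

\begin{corollary}\label{cor:block}
Given $S\subseteq V$ with $r\in S$ and $q>0$, one can in polynomial time either find a $q$-block for $S$ or correctly report that $q\,p(V(W)\setminus S)\leq c(W)$ for every walk $W$ in $G$ that starts in $S$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:network} with $N=V\setminus S$, $w=qp$, $d(r,v)=\dist(S,v)$, and $d(u,v)=\dist(u,v)$ for $u,v\in N$.
An affordable plan is a $q$-block, since $\delta_j\leq d(u_j,v_j)$ and $d(r,v_j)\leq\chi$.
If $W$ starts in $S$, its visits to $N$ define a walk from $r$ in the network, of weight $q\,p(V(W)\setminus S)$ and cost at most $c(W)$.
\end{proof}

The \emph{ascending-rate algorithm} (Algorithm~\ref{alg:rate}) appends blocks as long as it finds them, and otherwise raises the rate by a factor of $1+\eta$, where $\eta\coloneqq1/300$.

\begin{algorithm}[ht]
\caption{The ascending-rate algorithm}\label{alg:rate}
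\begin{algorithmic}[1]
\State $L\gets()$, \ $S\gets\{r\}$, \ $q\gets\min_{e\in E}c(e)/p(V)$
\While{$V^*\not\subseteq S$}
  \State apply Corollary~\ref{cor:block} to $S$ and $q$
  \If{a $q$-block is found}
    \State append the block to $L$ and add its vertices to $S$
  \Else
    \State $q\gets(1+\eta)q$
  \EndIf
\EndWhile
\State \Return the incremental solution given by the list $L$
\end{algorithmic}
\end{algorithm}

Let $q_v$ be the rate at which $v$ is listed, with $q_r\coloneqq0$ and $q_v\coloneqq\infty$ for all other unlisted vertices.
For $s\in(0,\infty]$, let $S_s\coloneqq\{v\in V:q_v\leq s\}$.
For every finite $s>0$, we have
\begin{equation}\label{eq:walk}
  s\,p(V(W)\setminus S_s)\leq(1+\eta)\,c(W)\qquad\text{for all walks $W$ that start in $S_s$.}
\end{equation}
Indeed, if $s$ is below the initial rate, then $s\,p(V)$ is less than the cost of any edge.
If $s$ is at least the final rate, then $V^*\subseteq S_s$.
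Otherwise, the algorithm at some point raises its rate from $q\leq s$ to $(1+\eta)q>s$.
At that point $S=S_s$, and Corollary~\ref{cor:block} gives~\eqref{eq:walk}.

Applying~\eqref{eq:walk} only to a tour around the optimum tree would lead to the usual greedy bound of about $1/(1-e^{-1/2})\approx2.54$.
We do better by observing that edges above vertices that are already listed need to be traversed only once.

\begin{lemma}\label{lem:span}
Let $T\in\T$, and let $b(s)$ be the cost of the smallest subtree of $T$ that contains $V(T)\cap S_s$.
For all finite $s>0$ and all $s'\in[s,\infty]$,
\[
  s\,p\bigl(V(T)\cap(S_{s'}\setminus S_s)\bigr)\leq(1+\eta)\bigl(2b(s')-b(s)\bigr).
\]
\end{lemma}

\begin{proof}
Let $K\subseteq K'$ be the subtrees that define $b(s)$ and $b(s')$.
Both contain $r$, and all leaves of $K$ lie in $S_s$.
Start with the trivial walk $(r)$.
Then, for each leaf of $K$ in turn, walk from that leaf towards $r$ until a previously visited vertex is reached.
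These walks start in $S_s$, visit all vertices of $K$, and together use each edge of $K$ exactly once.
The other edges of $K'$ form subtrees that hang from vertices of $K$.
Insert a depth-first tour of each such subtree into one walk that visits the vertex from which it hangs.
The walks now visit all of $K'$ and have total cost $b(s)+2(b(s')-b(s))$.
Summing~\eqref{eq:walk} over them proves the lemma.
\end{proof}

Next, we average these inequalities so that all values of $b$ except $b(\infty)=c(T)$ cancel.
We use the increasing function
\[
  g(z)\coloneqq1+\frac z2+\frac{3z^2}{16}+\frac{7z^3}{128}+\frac{105z^4}{8192}\quad\text{on }[0,1],
  \qquad\text{and set}\qquad\theta\coloneqq\frac1{g(1)}=\frac{8192}{14377}.
\]
Integrating the first four terms of $g$ from $y/2$ to $y$ gives exactly $g(y)-1$, so
\begin{equation}\label{eq:g}
  \int_{y/2}^yg(z)\,dz\geq g(y)-1\qquad\text{for all }y\in[0,1].
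\end{equation}

\begin{lemma}\label{lem:average}
Let $T\in\T$ and $Q>0$, and write $\bar q_v\coloneqq\min\{q_v,Q\}$.
Then
\[
  \sum_{v\in V(T)}p(v)\,(\bar q_v-\theta Q)\leq(1+\eta)\,c(T).
\]
\end{lemma}

\begin{proof}
Let $s(z)\coloneqq\theta Q\,g(z)$ for $z\in[0,1)$ and $s(z)\coloneqq\infty$ for $z\geq1$.
Apply Lemma~\ref{lem:span} to $s(z)$ and $s(2z)$, and integrate over $z\in[0,1)$.
On the right-hand side, we get $1+\eta$ times
\[
  \int_0^1\bigl(2b(s(2z))-b(s(z))\bigr)\,dz=\int_0^2b(s(z))\,dz-\int_0^1b(s(z))\,dz=c(T).
\]
On the left-hand side, every vertex contributes a non-negative amount, so it suffices to consider $v\in V(T)$ with $\bar q_v>\theta Q$.
Write $\bar q_v=\theta Q\,g(y)$ with $y\in(0,1]$, and let $z\in[y/2,y)$.
Then $s(z)<\bar q_v\leq q_v$.
Moreover, $q_v\leq s(2z)$: this is trivial if $2z\geq1$, and otherwise $y<1$ and $q_v=s(y)\leq s(2z)$.
Hence $v\in S_{s(2z)}\setminus S_{s(z)}$, and by~\eqref{eq:g} the contribution of $v$ is at least
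\[
  p(v)\,\theta Q\int_{y/2}^yg(z)\,dz\geq p(v)\,\theta Q\,(g(y)-1)=p(v)\,(\bar q_v-\theta Q).\qedhere
\]
\end{proof}

This gives our main result.

\thmpoly*

\begin{proof}
Once $q>\chi/\min_{v\in V^*}p(v)$, a shortest path from $r$ to any vertex of $V^*\setminus S$ rules out the second outcome of Corollary~\ref{cor:block}, and the rate is not raised again.
So the number of rates and their encoding lengths are polynomial in the input size.
Since at most $|V|$ blocks are appended, the algorithm runs in polynomial time.

Let $v_1,v_2,\dots$ be the final list.
Adding the first inequality of~\eqref{eq:block} for all blocks before that of $v_j$ to the second inequality for the block of $v_j$ gives
\begin{equation}\label{eq:prefix}
  \sum_{i\leq j}\delta_i\leq\chi+\sum_{i<j}q_{v_i}p(v_i)\qquad\text{for all }j.
\end{equation}
Fix $B\geq0$ and let $T\coloneqq\OPT(B)$.
Let $j$ be the first index with $\sum_{i\leq j}q_{v_i}p(v_i)>B$.
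If there is none, then $\ALG(B+\chi)$ contains $V^*$ by~\eqref{eq:list} and~\eqref{eq:prefix}, and we are done.
Otherwise, the same two statements show that $\ALG(B+\chi)$ contains $v_1,\dots,v_j$.
Set $Q\coloneqq q_{v_j}$ and $\bar q_v\coloneqq\min\{q_v,Q\}$.
The rates do not decrease along the list, so $v_1,\dots,v_j$ have rate at most $Q$ and include every $v\neq r$ with $q_v<Q$.
Thus,
\[
  p(\ALG(B+\chi))\geq\sum_{i\leq j}\frac{q_{v_i}p(v_i)}Q+\sum_{i\leq j}p(v_i)\Bigl(1-\frac{q_{v_i}}Q\Bigr)
  \geq\frac{c(T)}Q+\sum_{v\in V(T)}p(v)\Bigl(1-\frac{\bar q_v}Q\Bigr).
\]
The last sum is non-negative, so Lemma~\ref{lem:average} yields
\[
  (1+\eta)\,p(\ALG(B+\chi))\geq\sum_{v\in V(T)}p(v)\Bigl(\frac{\bar q_v}Q-\theta+1-\frac{\bar q_v}Q\Bigr)=(1-\theta)\,p(T).
\]
Finally, $\frac{1+\eta}{1-\theta}=\frac{301}{300}\cdot\frac{14377}{6185}<\frac73$.
\end{proof}

\subsection{A Look-Ahead Scaling Algorithm}\label{sec:scaling}

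Our second algorithm builds one complete tree per phase.
The choice of the trees depends only on their costs and prizes, so we describe it for an arbitrary finite set $\X\subseteq\R_{>0}^2$ of cost--prize pairs $(C,P)$.
We use the constants
\[
  m\coloneqq\frac1\rho=\frac{8-2\sqrt2}7,\qquad
  \eps\coloneqq1-m=\frac{2\sqrt2-1}7,\qquad
  \omega\coloneqq\frac1{2\eps}=\frac12+\sqrt2,
\]
which satisfy
\begin{equation}\label{eq:constants}
  \eps>\frac14,\qquad\omega m=\sqrt2,\qquad\frac{\omega m^2}4=\eps,\qquad\frac{1+2\eps}\eps=2\omega+2=3+2\sqrt2.
\end{equation}

Each pair $(C,P)$ imposes a deadline: prize $mP$ has to be reached by the time that cost $C$ has been spent.
Algorithm~\ref{alg:lookahead} computes the largest rate at which it could continue forever without missing a deadline.
It then selects the pair that is most profitable at this rate.

\begin{algorithm}[ht]
\caption{The look-ahead rule}\label{alg:lookahead}
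\begin{algorithmic}[1]
\State $t_0\gets0$, \ $P_0\gets0$, \ $i\gets1$
\While{$\X_i\coloneqq\{(C,P)\in\X:mP>P_{i-1}\}$ is not empty}
  \State $q_i\gets\min\bigl\{(C-t_{i-1})/(mP-P_{i-1}):(C,P)\in\X_i\bigr\}$
  \State choose $(C_i,P_i)\in\X_i$ that maximizes $q_iP-C$
  \State $t_i\gets t_{i-1}+C_i$, \ $i\gets i+1$
\EndWhile
\State \Return the chosen pairs $(C_1,P_1),\dots,(C_k,P_k)$
\end{algorithmic}
\end{algorithm}

The values $P_i$ increase strictly, so the rule terminates and $\X_{i+1}\subseteq\X_i$.
The next lemma shows that the selected pair can always be built at the rate $q_i$, even if it contains all the prize collected so far.

\begin{lemma}\label{lem:invariant}
For all $i\in\{1,\dots,k\}$, we have $C_i\leq q_i(P_i-P_{i-1})$.
\end{lemma}

\begin{proof}
Let $W_i\coloneqq q_iP_i-C_i$.
We prove two statements by a joint induction.
\begin{itemize}
\item[$(\mathrm A_i)$] For every $(C,P)\in\X_i$, the numbers $x\coloneqq P_{i-1}/P\in[0,m)$ and $h\coloneqq t_{i-1}/C$ satisfy
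\begin{equation}\label{eq:h}
  h(1-x)\leq\eps\qquad\text{and}\qquad h\bigl(1+\omega(m-x)\bigr)\leq\eps+x.
\end{equation}
\item[$(\mathrm B_i)$] We have $q_i>0$, \ $W_i\geq q_iP_{i-1}$, \ and \ $\omega t_{i-1}\leq\min\{W_i,\,q_iP_i/2\}$.
\end{itemize}
The inequality $W_i\geq q_iP_{i-1}$ is the assertion of the lemma.
Statement $(\mathrm A_1)$ holds because $t_0=0$.

We first show that $(\mathrm A_i)$ implies $(\mathrm B_i)$.
Let $(C,P)$ attain the minimum that defines $q_i$, so that $q_iP=C(1-h)/(m-x)$.
Since $1-x>\eps$, we have $h<1$ by~\eqref{eq:h}, and hence $q_i>0$.
As $m+\eps=1$, the first inequality of~\eqref{eq:h} is equivalent to each of
\[
  (1-h)(1-x)\geq m-x\qquad\text{and}\qquad\eps(1-h)\geq h(m-x),
\]
and the second is equivalent to $1-h\geq(m-x)(1+\omega h)$.
Multiplying these three inequalities by $C/(m-x)$ gives
\[
  q_iP-C\geq q_iP_{i-1},\qquad q_iP\geq2\omega t_{i-1},\qquad q_iP-C\geq\omega t_{i-1}.
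\]
The choice of $(C_i,P_i)$ gives $W_i\geq q_iP-C$, and the choice of $q_i$ gives $C_i-q_imP_i\geq t_{i-1}-q_iP_{i-1}=C-q_imP$.
Adding the two yields $\eps q_iP_i\geq\eps q_iP$, i.e., $P_i\geq P$.
This proves $(\mathrm B_i)$.

We now show that $(\mathrm B_i)$ implies $(\mathrm A_{i+1})$.
Let $(C,P)\in\X_{i+1}$, $x\coloneqq P_i/P$, $h\coloneqq t_i/C$, and $y\coloneqq W_i/(q_iP_i)\in[0,1]$.
Since $(C,P)$ was a candidate in phase $i$, we have $C\geq q_iP-W_i=q_iP_i(1/x-y)$.
By $(\mathrm B_i)$, we have $t_i=C_i+t_{i-1}\leq q_iP_i\bigl(1-y+2\eps\min\{y,\frac12\}\bigr)$.
Therefore,
\[
  h\leq\frac{x\bigl(1-y+2\eps\min\{y,\frac12\}\bigr)}{1-xy}.
\]
On each of the intervals $[0,\frac12]$ and $[\frac12,1]$, the right-hand side is a quotient of affine functions of $y$ and hence monotone.
Its value at $y=1$ is $\eps x/(1-x)\leq x$, so its maximum is attained at $y=0$ or $y=\frac12$.
This shows
\[
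  h\leq\max\Bigl\{x,\ \frac{(1+2\eps)x}{2-x}\Bigr\},
\]
and it suffices to verify~\eqref{eq:h} for these two values of $h$.
For $h=x$, the two inequalities follow from $x(1-x)\leq\frac14<\eps$ and $\omega x(m-x)\leq\omega m^2/4=\eps$.
For the other value, we multiply them by $(2-x)/\eps$ and use~\eqref{eq:constants}.
They then follow from
\begin{align*}
  2-x-(3+2\sqrt2)\,x(1-x)&=\bigl((1+\sqrt2)x-\sqrt2\bigr)^2\geq0,\\
  (1+2\omega x)(2-x)-(3+2\sqrt2)\,x\,(1+\sqrt2-\omega x)&=2(1-\omega x)^2+(3\sqrt2-4)x\geq0.\qedhere
\end{align*}
\end{proof}

Let $a\colon\R_{\geq0}\to\R_{\geq0}$ interpolate linearly between the points $(t_0,P_0),\dots,(t_k,P_k)$, with $a(t)=P_k$ for $t\geq t_k$.
This function meets all deadlines, and also their scaled-down versions.

\begin{lemma}\label{lem:curve}
For all $(C,P)\in\X$ and $\lambda\in(0,1]$, we have $a(\lambda C)\geq\lambda P/\rho$.
\end{lemma}

\begin{proof}
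By the choice of $q_i$ and Lemma~\ref{lem:invariant}, every $(C',P')\in\X_{i+1}$ satisfies
\[
  C'\geq t_{i-1}+q_i(mP'-P_{i-1})\geq t_i+q_i(mP'-P_i).
\]
Hence $q_1\leq\dots\leq q_k$.
Summing Lemma~\ref{lem:invariant} over the phases before $i$ then gives $t_{i-1}\leq q_iP_{i-1}$.

Since the rule stops after phase $k$, we have $mP\leq P_k$.
So there is an $i$ with $P_{i-1}<\lambda mP\leq P_i$, and in particular $(C,P)\in\X_i$.
By Lemma~\ref{lem:invariant}, the function $a$ reaches the value $\lambda mP$ no later than at
\[
  t_{i-1}-q_iP_{i-1}+\lambda q_imP\leq\lambda\bigl(t_{i-1}-q_iP_{i-1}+q_imP\bigr)\leq\lambda C,
\]
where the first inequality uses $t_{i-1}\leq q_iP_{i-1}$ and the second uses the choice of $q_i$.
\end{proof}

To follow the function $a$ with small slack, we have to reduce the depth of the selected trees.

\begin{lemma}\label{lem:shallow}
For all $T\in\T$ and $\ell>1$, there is a tree $T'\in\T$ with $V(T)\subseteq V(T')$, depth at most $\ell\chi$, and cost at most $\frac\ell{\ell-1}c(T)$.
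\end{lemma}

\begin{proof}
Let $R\coloneqq(\ell-1)\chi$, and repeat the following on a copy of $T$ while its depth exceeds $R$.
Take a deepest vertex $u$, and let $v$ be the highest vertex on the path from $u$ to $r$ that is within distance $R$ of $u$ along this path.
Mark $v$, and delete $v$, its descendants, and the edge to its parent.
The deleted edges cost more than $R$ in total.
Since $u$ is deepest, all deleted vertices are within distance $R$ of $v$ in $T$.

At most $c(T)/R$ vertices are marked.
Adding to $T$ a shortest path from $r$ to each of them gives a graph of cost at most $(1+\chi/R)\,c(T)=\frac\ell{\ell-1}c(T)$, in which all vertices are within distance $\chi+R=\ell\chi$ of $r$.
Let $T'$ be a shortest-path tree of this graph.
\end{proof}

We can now combine the pieces.

\thmscaling*

\begin{proof}
Let $(D,\beta)\coloneqq\bigl(\ell\chi,\frac\ell{\ell-1}\bigr)$ for the first statement and $(D,\beta)\coloneqq(\gamma,1)$ for the second.
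Run Algorithm~\ref{alg:lookahead} on $\X\coloneqq\{(c(T),p(T)):T\in\T,\ p(T)>0\}$.
For each $i$, there is a rooted tree $T_i$ of prize at least $P_i$, cost at most $\beta C_i$, and depth at most $D$.
This follows from Lemma~\ref{lem:shallow} in the first case and from the definition of $\gamma$ in the second.

In phase $i$, let $w$ agree with $p$ on the vertices not yet listed and be zero elsewhere.
Order the edges of $T_i$ by Lemma~\ref{lem:dfs}, and list the new vertices of $T_i$ in the order in which they are reached.
The connection cost of each is at most the cost of the edge to its parent in $T_i$.
After phase $k$, list the rest of $V^*$ in any order.

The vertices listed before phase $i$ have total connection cost at most $\beta t_{i-1}$.
Their prize $A$ satisfies $A\geq P_{i-1}$ and $A+w(T_i)\geq P_i$.
For $\sigma\in[0,1]$, Lemma~\ref{lem:dfs} and~\eqref{eq:list} therefore give
\[
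  p\bigl(\ALG(\beta(t_{i-1}+\sigma C_i)+D)\bigr)\geq A+\sigma w(T_i)\geq(1-\sigma)P_{i-1}+\sigma P_i.
\]
Thus $p(\ALG(\beta t+D))\geq a(t)$ for all $t\geq0$.
Let $T\coloneqq\OPT(B)$, where we may assume $p(T)>0$.
Lemma~\ref{lem:curve} with $\lambda=1/\beta$ yields
\[
  p(\ALG(B+D))\geq a\bigl(c(T)/\beta\bigr)\geq\frac{p(T)}{\beta\rho}.\qedhere
\]
\end{proof}

Like capacity scaling, this algorithm needs exact solutions of $\mathsf{NP}$-hard problems.
For submodular functions, we carry out the phases as Bienkowski et al.~\cite{BBBCDL26} do and change only the choice of the sets.

\corsubmodular*

\begin{proof}
Let $O_j$ be an optimum set of size $j$, and run Algorithm~\ref{alg:lookahead} on the pairs $(j,f(O_j))$ with $j\geq1$ and $f(O_j)>0$.
In phase $i$, add the missing elements of $O_{C_i}$, always taking one of largest marginal value.
Append all remaining elements at the end.
Phase $i$ starts after at most $t_{i-1}$ steps with value at least $P_{i-1}$, has at most $C_i$ steps, and ends with value at least $P_i$.
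By submodularity, the gains within a phase do not increase.
Together with monotonicity, this shows that the first $j$ elements have value at least $a(j)$.
By Lemma~\ref{lem:curve}, we have $a(j)\geq f(O_j)/\rho$.
\end{proof}

\subsection{A Lower Bound for Large Slack}

Our construction consists of paths of geometrically growing cost.
Each path visits all vertices of the cheaper ones but shares no edge with them, so the cost spent on one path is wasted once the next is built.
As in~\cite{DGKL24}, we make the slack negligible by joining many copies at the root.

\thmlower*

\begin{proof}
Fix integers $k,M\geq2$.
We define a graph whose vertices are the multiples of $M^{-k}$ in $[0,1]$, with root $0$.
For each $i\in\{1,\dots,k\}$, it contains the path $R_i$ through $0,M^{-i},2M^{-i},\dots,1$.
Every edge of $R_i$ has cost $5^iM^{-i}$, and we say that it has \emph{width} $M^{-i}$.
The \emph{level} of a non-root vertex is the least $l$ such that it lies on $R_l$, and a vertex of level $l$ has prize $(3^l-3^{l-1})M^{-l}$.
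The number of vertices of level $l$ is between $(1-1/M)M^l$ and $M^l$.
Hence, $c(R_j)=5^j$ and $p(R_j)\geq(1-1/M)(3^j-1)$.

Let $G$ consist of $n$ copies of this graph with a common root.
Then $\chi$, $\gamma$, and $\alpha$ do not depend on $n$.
Taking $R_j$ in every copy shows
\begin{equation}\label{eq:lb-opt}
  \sum_{j=1}^k\frac{p(\OPT(5^jn))}{3^jn}\geq\Bigl(1-\frac1M\Bigr)\Bigl(k-\frac12\Bigr).
\end{equation}

Consider a tree $T\in\T$, and let $nx_i$ be the total width of its edges in copies of $R_i$.
Then $x_i\in[0,1]$ and $c(T)=n\sum_i5^ix_i$.
We claim that $T$ has at most $nM^l\sum_{i\geq l}x_i$ vertices of level $l$.
To see this, divide each copy of $[0,1]$ into $M^l$ intervals of length $M^{-l}$, and let $v$ be a vertex of $T$ of level $l$.
An edge at $v$ or at an interior vertex of an interval belongs to some $R_i$ with $i\geq l$, and so it lies within a single interval.
The path in $T$ from $v$ to the root therefore begins by crossing an interval from its endpoint $v$ to its other endpoint.
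In doing so, it uses edges of this kind of total width at least $M^{-l}$.
Two vertices cannot obtain the same interval in this way, as each would be a proper ancestor of the other.
This proves the claim.
Using the claim for the levels $l\geq j$ and counting all vertices of the lower levels, we obtain, for every $j\in\{1,\dots,k\}$,
\begin{equation}\label{eq:lb-tree}
  \frac{p(T)}n\leq3^{j-1}+\sum_{l\geq j}(3^l-3^{l-1})\sum_{i\geq l}x_i=3^{j-1}+\sum_{i\geq j}(3^i-3^{j-1})\,x_i.
\end{equation}

Now let $T_j\coloneqq\ALG(5^jn+\alpha)$, and write $x_{i,j}$ for the value of $x_i$ in $T_j$.
These values are non-decreasing in $j$, and the budget gives $1+\alpha/n-\sum_i5^{i-j}x_{i,j}\geq0$.
We divide~\eqref{eq:lb-tree} by $3^j$ and add $8/15$ times this non-negative quantity to the right-hand side.
This yields
\[
  \frac{p(T_j)}{3^jn}\leq\frac{13}{15}+\frac\alpha n+\sum_{i=1}^k\kappa_{i-j}\,x_{i,j},
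  \qquad\text{where}\quad\kappa_s\coloneqq\max\Bigl\{3^s-\frac13,\,0\Bigr\}-\frac8{15}\,5^s.
\]
We have $\kappa_0=\frac2{15}$, $\kappa_1=0$, $\kappa_s<0$ for $s\geq2$, and $\kappa_s=-\frac8{15}5^s$ for $s<0$.
For fixed $i$, the monotonicity of $x_{i,j}$ thus gives
\[
  \sum_{j=1}^k\kappa_{i-j}\,x_{i,j}\leq x_{i,i}\Bigl(\frac2{15}-\frac8{15}\sum_{s=1}^{k-i}5^{-s}\Bigr)\leq\frac2{15}\,5^{i-k}.
\]
Summed over $i$, these bounds amount to at most $1/6$.
Hence,
\[
  \sum_{j=1}^k\frac{p(T_j)}{3^jn}\leq k\Bigl(\frac{13}{15}+\frac\alpha n\Bigr)+\frac16.
\]
We compare this with~\eqref{eq:lb-opt}, using $\mu\,p(T_j)\geq p(\OPT(5^jn))$, and let $n\to\infty$ to obtain
\[
  \mu\Bigl(\frac{13k}{15}+\frac16\Bigr)\geq\Bigl(1-\frac1M\Bigr)\Bigl(k-\frac12\Bigr).
\]
Letting $k,M\to\infty$ gives $\mu\geq15/13$.
\end{proof}

\end{document}
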